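\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage,enumerate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mloc}{\mathcal{M}^{\mathrm{loc}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\LARGE Information theoretic limits of offline reinforcement learning with only a realizable value function}
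\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the minimax rate of offline reinforcement learning when the only modelling assumption is that the optimal action-value function lies in, or near, a known class of $M$ functions. The data are $N$ transitions with pushforward concentrability $C$, and an adversary may replace an unknown fraction $\epsilon$ of them. If $H$ is the effective horizon and $\zeta$ is the approximation error of the class, the minimax suboptimality of the learned policy is
\[
\max\bigg(\sqrt{\frac{CH^5\log M}{N}},\; CH^3\epsilon,\; H^2\zeta\bigg)\wedge H
\]
up to absolute constants. In particular, $\Theta(CH^5\log M/\alpha^2)$ clean samples are necessary and sufficient for accuracy $\alpha$. The best earlier bound known to us is $\widetilde O(C^2H^{12}\log M/\alpha^4)$, due to Xie and Jiang. Giving up Bellman completeness therefore costs nothing in the exponent of $\alpha$, but it does cost at least one factor of $H$. We extend the upper bound to infinite classes, where local metric entropy takes the place of $\log M$.
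\end{abstract}

\tableofcontents

\section{Introduction}

Learning a good policy from a fixed log of transitions is a basic problem in reinforcement learning. In regression it is enough that the model class contains the truth. The standard guarantees for offline reinforcement learning ask for much more, usually that the class is closed under the Bellman operator \citep{munos2008,chen2019}. This property, called completeness, can be destroyed by adding a single function to the class. \citet{xie2021} showed that it is unnecessary when the data are exploratory: it suffices that the class contains the optimal action-value function. Their method converges at the rate $N^{-1/4}$, a slowness to which they draw attention. As far as we know, it has remained open whether this is a real cost of giving up completeness, and what the optimal rate is. We answer both questions. The problem is as follows.

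Consider a Markov decision process (MDP) with finite but arbitrarily large state and action sets $\cS$ and $\cA$, initial law $d_0$, discount $\gamma\in[0,1)$ and effective horizon $H=1/(1-\gamma)$. Taking action $a$ in state $s$ produces a reward $r\in[0,1]$ and a next state $s'\sim P(\cdot\mid s,a)$. A policy $\pi$ is stationary and possibly randomized, and $J(\pi)$ is its expected discounted return. We write $J^*$ for the optimal return and $Q^*$ for the optimal action-value function.

The clean sample consists of $N$ independent tuples $(s_i,a_i,r_i,s_i')$, with $(s_i,a_i)$ drawn from a law $\mu$ and $(r_i,s_i')$ generated by the MDP. An adversary, who knows the MDP and sees the sample, replaces at most $\epsilon N$ tuples by arbitrary elements of $\cS\times\cA\times[0,1]\times\cS$. The learner sees the result. We assume \emph{pushforward concentrability} with a constant $C\ge2$:
\begin{equation}\label{eq:coverage}
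P(s'\mid s,a)\vee d_0(s')\le C\mu(s',a')\qquad\text{for all }s,a,s',a'.
\end{equation}
This is implied by Assumption~1 of \citet{xie2021}, with the same $C$. The learner is given $\gamma$, $C$ and a class $\cF$ of functions $\cS\times\cA\to[0,H]$. The quantity we study is
\begin{equation}\label{eq:risk}
\mathfrak R=\sup_{\cS,\cA,\,|\cF|\le M}\ \inf_{\hat\pi}\ \sup\ \EE\big[J^*-J(\hat\pi)\big].
\end{equation}
The inner supremum runs over all adversaries, and over all MDPs and laws $\mu$ that satisfy \eqref{eq:coverage} and $\min_{f\in\cF}\|f-Q^*\|_\infty\le\zeta$. The classical problem is the case $\epsilon=\zeta=0$.

Theorem~\ref{thm:main} determines $\mathfrak R$ up to absolute constants in all six parameters. A single algorithm attains the rate without knowing $\mu$, $\epsilon$ or $\zeta$. Table~\ref{table} compares the result with earlier bounds.

Our algorithm is built on the scheme that \citet{prasadan2024} developed for constrained mean estimation with corrupted data. One finds a robust test between two balls at distance $\delta$ whose error is exponentially small in $N\delta^2$. One then halves $\delta$ repeatedly, and at each scale runs a tournament among the points of a data-independent packing that are still in contention. Only local entropy enters the union bound, and the scales at which the test stops working cannot undo earlier progress.

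What was missing in reinforcement learning is the test. The mean squared Bellman error of a candidate cannot be estimated from single transitions, and the effect of an error in the candidate can be cancelled by errors at the next state. We show that cancellation cannot be complete on the $1/C$ fraction of the data where the error is largest. A quadratic correction to the ranking of the data then controls the variance and gives the sharp power of $H$.

\begin{table}[t]
\caption{Bounds on $J^*-J(\hat\pi)$, omitting constants and the trivial bound $H$. The first two rows hold with constant probability, are for clean data, and omit logarithms other than $\log M$. The radius $\delta^*$ is defined in \eqref{eq:lecam}.}
\label{table}
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Source} & \textbf{Assumption on $\cF$} & \textbf{Bound}\\
\hline
\citet{xie2020} & finite, realizable, complete & $\sqrt{CH^4\log M/N}$\\
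\hline
\citet{xie2021} & finite & $\sqrt C H^3(\log M/N)^{1/4}+\sqrt C H^2\zeta$\\
\hline
Theorem~\ref{thm:main} (minimax) & finite & $\sqrt{CH^5\log M/N}+CH^3\epsilon+H^2\zeta$\\
\hline
Theorem~\ref{thm:infinite} ($\mu$ known) & arbitrary & $H\delta^*+CH^3\epsilon+H^2\zeta$\\
\hline
\end{tabular}
\end{table}

\subsection{Related Literature}

The closest work is the batch value-function tournament of \citet{xie2021}. The idea that a challenger $f'$ should tell us where to examine the Bellman residual of $f$ is theirs. They partition $\cS\times\cA$ by the rounded values of $(f,f')$ and estimate the residual on every cell. The number of cells grows like $\alpha^{-2}$, which is the source of their $\alpha^{-4}$. Our test uses a single set. For evaluating a given policy, \citet{liu2025} obtain an $\alpha^{-2}$ rate from a pairwise method based on least-squares temporal differences. Their guarantee depends on the smallest singular values of certain moment matrices rather than on $C$.

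Other positive results add a second modelling assumption. This may be completeness \citep{munos2008,chen2019,xie2020} or a class containing a density ratio \citep{xie2020,zhan2022}. Corrupted offline data were studied for linear MDPs by \citet{zhang2022}. In tabular problems with a generative model, the optimal dependence on the horizon is $H^3$ \citep{azar2013,agarwal2020}. That analysis rests on a bound for the total variance along a trajectory, and our quadratic correction is a one-step version of the same bound.

On the negative side, \citet{foster2022} proved that realizability is not enough if \eqref{eq:coverage} is weakened to concentrability of occupancy measures. \citet{jia2024} related the difficulty of policy evaluation to concentrability in an aggregated MDP. Our lower bound borrows from these papers the device of hiding a subset of a very large state space. They use it to defeat a weak coverage condition. We use it under \eqref{eq:coverage}, to make the learner pay for one wrong decision about $H$ times.

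Estimation by tournaments of robust tests goes back to \citet{lecam1973} and \citet{birge1983}. The multiscale form that we use is due to \citet{neykov2023} and \citet{prasadan2024}, and it has since been developed for robust mean estimation near the breakdown point and for robust regression \citep{peng2026,li2026}. We replace the distance-based moves down their tree by nested sets of survivors, in the spirit of \citet{lepski1991}, because our metric depends on the unknown $\mu$. Our test statistic is a betting product \citep{waudby2024}, controlled by the maximal inequality of \citet{ville1939}.

\subsection{Notation and Definitions}

For $f:\cS\times\cA\to\RR$, let $V_f(s)=\max_af(s,a)$ and let $\pi_f$ be a deterministic greedy policy. Put $V^*=V_{Q^*}$, $\pi^*=\pi_{Q^*}$ and $(Pv)(s,a)=\sum_{s'}P(s'\mid s,a)v(s')$. The Bellman residual of $f$ on a tuple is
\[
Z_f=f(s,a)-r-\gamma V_f(s').
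\]
If $f$ takes values in $[0,H]$, then $|Z_f|\le H$. The Bellman equation gives
\begin{equation}\label{eq:residual}
\EE[Z_f\mid s,a]=(f-Q^*)(s,a)-\gamma P(V_f-V^*)(s,a).
\end{equation}
For a law $\nu$ on $\cS\times\cA$, the symbol $\EE_\nu$ denotes expectation over a tuple with $(s,a)\sim\nu$. The relations $\lesssim$ and $\asymp$ hide absolute constants only.

\begin{definition}[Coverage Norm]
Let $\cD$ be the set of probability laws $\nu$ on $\cS\times\cA$ with $\nu\le C\mu$. Define
\[
\rho(u)=\max_{\nu\in\cD}\EE_\nu u,\qquad \|g\|=\rho(|g|),\qquad B(f,r)=\{f':\|f'-f\|\le r\}.
\]
\end{definition}

The functional $\rho$ is the conditional value at risk \citep{rockafellar2000}. It is monotone and subadditive, so $\|\cdot\|$ is a seminorm, and $\|g\|\le\|g\|_\infty$. The maximum is attained by the \emph{top slice} of $u$,
\begin{equation}\label{eq:slice}
\nu=C\mu\cdot\big(\one\{u>v\}+p\one\{u=v\}\big),
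\end{equation}
where $v\in\RR$ and $p\in[0,1]$ satisfy $\mu(u>v)+p\mu(u=v)=1/C$. We collect the properties we need.

\begin{lemma}\label{lem:norm}
Assume \eqref{eq:coverage}. Then the following hold for all functions $u,g,f,f'$ on $\cS\times\cA$.
\begin{enumerate}[(i)]
\item If $\pi:\cS\to\cA$, and $s'$ has law $d_0$ or $P(\cdot\mid s,a)$, then $\EE u(s',\pi(s'))\le\rho(u)$. In particular $P|V_f-V_{f'}|\le\|f-f'\|$ everywhere.
\item $\rho(g)\vee\rho(-g)\ge\|g\|/3$.
\item If $\|g\|\le\eta$, then $\EE_\mu(|g|-\eta)_+\le\eta/C$.
\item $J^*-J(\pi_f)\le2H\|f-Q^*\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:coverage}, the law of $(s',\pi(s'))$ belongs to $\cD$. For the second claim, use $|V_f-V_{f'}|(s')\le\max_{a'}|f-f'|(s',a')$.

(ii) Changing the sign of $g$ if necessary, we have $\mu(g\ge0)\ge1/2\ge1/C$. The top slice of $g$ then lies in $\{g\ge0\}$, so $\rho(g_+)=\rho(g)$. Since $|g|=2g_++(-g)$, we get $\|g\|\le2\rho(g)+\rho(-g)$.

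(iii) Let $A=\{|g|>\eta\}$. If $\mu(A)\ge1/C$, then $\mu(\cdot\mid A)\in\cD$ and $\|g\|>\eta$, which is false. Hence $C\mu\one_A$ is dominated by an element of $\cD$, and $C\EE_\mu|g|\one_A\le\eta$.

(iv) Put $g=f-Q^*$, and let $s_t$ be the state at time $t$ under $\pi_f$. The performance difference identity \citep{kakade2002} states that
\[
J^*-J(\pi_f)=\sum_{t\ge0}\gamma^t\,\EE\big[Q^*(s_t,\pi^*(s_t))-Q^*(s_t,\pi_f(s_t))\big].
\]
As $\pi_f$ is greedy for $f$, the bracket is at most $|g|(s_t,\pi^*(s_t))+|g|(s_t,\pi_f(s_t))$. Now apply (i).
\end{proof}

\begin{definition}[Local Metric Entropy]
For $r>0$ and $c>1$, let $\Mloc(r,c)$ be the largest size of a subset of $\cF\cap B(f,r)$ whose pairwise distances exceed $r/c$, maximized over $f\in\cF$. Its logarithm is the local metric entropy of $\cF$.
\end{definition}

\subsection{Organization}

Section~\ref{sec:lower} derives all three terms of the lower bound from one family of MDPs. Section~\ref{sec:upper} matches them. There we define the test and the algorithm, and then prove in turn a testing theorem, a tournament lemma, an error bound and the minimax rate. Section~\ref{sec:infinite} treats infinite classes, with sparse linear value functions as an example, and Section~\ref{sec:discussion} lists open problems. The longer proofs are in the appendices.

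\section{Lower Bounds}\label{sec:lower}

In this section $\gamma\ge1/2$ and $C\ge12$. The construction has two parts. The first is a region of states whose value changes by about $\Delta$ when the transition probabilities change by about $\Delta/H^2$. The second is a set of decision states at which a wrong action costs $\Delta$ and is typically repeated about $H$ times. The transitions observed at the decision states will carry almost no information about the right action.

Fix $\Delta\in(0,1/32]$ and an integer $m\ge1$. Put
\[
K=100N^2,\qquad q=\frac1{4H},\qquad \beta=\gamma(1-2q),\qquad h=\frac1{1-\beta},\qquad \tau=\frac{2\Delta}{\beta h}.
\]
Since $H\ge2$, we have $\beta\ge3/8$ and $h\ge 2H/3$. Hence
\begin{equation}\label{eq:tau}
\tau\le8\Delta/H\le1/8.
\end{equation}

The actions are $\pm1$. The state space consists of two absorbing states $\top$ and $\bot$, two disjoint copies $Y_{+1}$ and $Y_{-1}$ of $\{\pm1\}^m$, and the set $X=[K]\times\{0,1\}$. The reward is $1$ at $\top$, $0$ at $\bot$ and $1/2$ elsewhere. The initial law is uniform on $X$. Under $\mu$, the action is uniform and independent of the state. The state marginal gives mass $2/C$ to each of $Y_{\pm1}$ and mass $4/C$ to $X$, uniformly within each set, and splits the remainder equally between $\top$ and $\bot$.

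Every non-absorbing pair $(s,a)$ has a \emph{tilt} $\kappa(s,a)$ and a \emph{successor law}. The next state is $\top$ with probability $q+\kappa/(\gamma H)$ and $\bot$ with probability $q-\kappa/(\gamma H)$. With the remaining probability $1-2q$ it is drawn from the successor law. These ingredients depend on unknown parameters $\theta\in\{\pm1\}$, $j\in[m]$ and $b\in\{0,1\}^K$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{State} & \textbf{Tilt under action $a$} & \textbf{Successor law}\\
\hline
$y\in Y_\theta$ & $\tau a y_j$ & uniform on $Y_\theta$\\
$y\in Y_{-\theta}$ & $0$ & uniform on $Y_{-\theta}$\\
$(k,b_k)$, called \emph{looping} & $-\Delta\one\{a\ne\theta\}$ & uniform on the looping states\\
$(k,1-b_k)$, called \emph{exiting} & $\Delta\one\{a\ne\theta\}-2\Delta$ & uniform on $Y_a$\\
\hline
\end{tabular}
\end{center}
All tilts are at most $1/8\le\gamma/4$ in absolute value, so the probabilities are valid. The next lemma shows that the hidden vector $b$ does not affect the optimal value function.

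\begin{lemma}\label{lem:family}
Every MDP in this family satisfies \eqref{eq:coverage}. Its optimal action-value function is the function $f_{\theta,j}$ that equals $H$ at $\top$, equals $0$ at $\bot$, and otherwise satisfies
\[
f_{\theta,j}(s,a)-\frac H2=
\begin{cases}
2\Delta+\tau ay_j,& s=y\in Y_\theta,\\
0,& s\in Y_{-\theta},\\
-\Delta\one\{a\ne\theta\},& s\in X.
\end{cases}
\]
\end{lemma}

\begin{proof}
The quantity $C\mu(s',a')$ equals $2^{-m}$ on $Y_{\pm1}$, equals $1/K$ on $X$, and is at least $1$ at $\top$ and $\bot$. This gives \eqref{eq:coverage}.

At a non-absorbing pair, the Bellman optimality equation for $f$ says that $f-H/2$ equals $\kappa$ plus $\beta$ times the mean of $V_f-H/2$ under the successor law. For $f=f_{\theta,j}$, the function $V_f-H/2$ equals $2\Delta+\tau$ on $Y_\theta$ and vanishes on $Y_{-\theta}\cup X$. Moreover $\beta(2\Delta+\tau)=\beta\tau(\beta h+1)=\beta\tau h=2\Delta$. Substitution now verifies the equation in each of the four rows of the table. The equation has a unique solution.
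\end{proof}

The pushforward condition still holds in the form assumed by \citet{xie2021}, since $\mu(a\mid s)=1/2$. We next give two conditions under which $\theta$ cannot be learned.

\begin{lemma}\label{lem:hard}
Suppose that one of the following holds:
\[
\text{(a)}\quad\Delta^2\le2^{-16}\,\frac{CH^3\log(1+m)}N,\qquad\qquad\text{(b)}\quad\Delta\le2^{-8}CH^2\epsilon.
\]
Then for every learner, even one that knows everything except $(\theta,j,b)$, there are a member of the family and an adversary with $\EE[J^*-J(\hat\pi)]\ge H\Delta/9$. In case (a) no corruption is needed.
\end{lemma}

The proof is in Appendix~\ref{app:lower}. Three choices of $\Delta$ and $\cF$ give the three terms of the rate.

\begin{theorem}[Lower Bound]\label{thm:lower}
For $\gamma\ge1/2$, $C\ge12$ and $M\ge2$,
\[
\mathfrak R\gtrsim\max\Big(\sqrt{CH^5\log M/N},\;CH^3\epsilon,\;H^2\zeta\Big)\wedge H.
\]
\end{theorem}

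\begin{proof}
First take $m=\lfloor M/2\rfloor$ and let $\cF$ consist of the $2m$ functions $f_{\theta,j}$. Since $1+m\ge\sqrt M$, condition (a) holds for $\Delta=\frac1{32}\wedge2^{-9}\sqrt{CH^3\log M/N}$.

If $\epsilon>0$, use the same class with $\Delta=\frac1{32}\wedge2^{-8}CH^2\epsilon$, and apply condition (b).

If $\zeta>0$, take $\Delta=\frac1{32}\wedge\frac{H\zeta}8$ and choose $m$ so large that (a) holds. Let $\cF$ consist of the two functions obtained from $f_{\theta,j}$ by deleting the term $\tau ay_j$. They do not depend on $j$. By \eqref{eq:tau}, the approximation error is $\tau\le\zeta$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

From now on $\gamma\in[0,1)$ and $C\ge2$ are arbitrary, and all candidate functions take values in $[0,H]$.

\subsection{Constructing a Pairwise Test}

Suppose for a moment that we knew $g=f-Q^*$, and let $\nu$ be its top slice. Then $\EE_\nu g=\rho(g)$. By Lemma~\ref{lem:norm}(i), the expected overestimate at the next state is at most $\rho(g)$. So \eqref{eq:residual} gives $\EE_\nu Z_f\ge\rho(g)/H$, and the error of $f$ shows up in one linear statistic. A challenger $f'$ close to $Q^*$ supplies an approximation to $g$.

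The residual can have variance of order $H^2$ on this slice, which would lose a factor of $H$ in the sample size. We therefore rank the data by $g$ plus a small multiple of $(Q^*)^2$. Lemma~\ref{lem:drift} will show that the signal then grows in proportion to the variance.

For a scale $\delta\in(0,H]$, define
\begin{equation}\label{eq:params}
\eta(\delta)=\frac{\delta}{2^{10}H},\qquad
\lambda(\delta)=\frac{\delta\wedge1}{2^{10}H^2},\qquad
t(\delta)=\frac{N\lambda(\delta)\delta}{64CH}=\frac{N\delta(\delta\wedge1)}{2^{16}CH^3}.
\end{equation}
The learner draws independent variables $\xi_1,\dots,\xi_N$, uniform on $[0,1]$, to break ties. For a function $u$, let
\[
I_u(v,p)=\{i:u(s_i,a_i)>v\}\cup\{i:u(s_i,a_i)=v,\ \xi_i\le p\}.
\]
Sort the tuples by decreasing $u$, and within ties by increasing $\xi_i$. Each set $I_u(v,p)$ is then an initial segment of the sorted list.

\begin{definition}\label{def:test}
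Fix $\delta$, and write $\eta,\lambda,t$ for the quantities in \eqref{eq:params}. Given $f$, $f'$ and a sign $\omega\in\{\pm1\}$, put
\[
u_\omega=\omega(f-f')+4\lambda (f')^2,\qquad
\ell_i^\omega=\log(1+\omega\lambda Z_{f,i})-2\lambda\eta,
\]
where $Z_{f,i}$ is the residual of $f$ on the $i$th observed tuple. We say that $f'$ \emph{defeats $f$ at scale $\delta$} if
\[
S(f,f'):=\max_{\omega,v,p}\ \sum_{i\in I_{u_\omega}(v,p)}\ell_i^\omega\ \ge\ t.
\]
\end{definition}

The maximum over $(v,p)$ spares us from knowing the quantiles of $\mu$. The statistic is computed with two sorts.

\subsection{Robust Algorithm}

Let $\delta_j=H2^{-j}$. For each $j\ge1$, fix in advance a \emph{rounding map} $\Pi_j:\cF\to\cF$ with finite range such that
\begin{equation}\label{eq:rounding}
\|\Pi_j(f)-f\|\le\eta(\delta_j)/2\qquad\text{for all }f\in\cF.
\end{equation}
For a finite class we take the identity. Algorithm~\ref{alg} holds one tournament per scale, and only the survivors of the previous scale take part. Every round uses the same data.

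\begin{algorithm}[H]
\caption{Multiscale Value-Function Tournament}\label{alg}
$\cG_0\gets\cF$; $j\gets1$\;
\While{$t(\delta_j)\ge4\log2$ and $\cG_{j-1}\ne\varnothing$}{
$\cG_j\gets\{f\in\cG_{j-1}:\text{ there is no }f'\in\cG_{j-1}\text{ such that }\Pi_j(f')\text{ defeats }\Pi_j(f)\text{ at scale }\delta_j\}$\;
$j\gets j+1$\;
}
\Return{an element $\hat f$ of the last nonempty set $\cG_j$, and the policy $\hat\pi=\pi_{\hat f}$}
\end{algorithm}

Since $t(\delta_j)\le N4^{-j}$, there are at most $\log_4N$ rounds. For a finite class, each round makes at most $M^2$ comparisons.

\subsection{Bounding the Error of the Algorithm}

We start with the inequality behind the test. Let $\sigma^2(s,a)=\EE[Z_{Q^*}^2\mid s,a]$.

\begin{lemma}\label{lem:drift}
Let $0\le\lambda\le1/(8H)$, $\omega\in\{\pm1\}$ and $u^*=\omega(f-Q^*)+4\lambda(Q^*)^2$. Then for every $(s,a)$,
\[
\EE[\omega Z_f\mid s,a]\ \ge\ u^*(s,a)-\gamma\rho(u^*)+4\lambda\sigma^2(s,a)-8\lambda H.
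\]
\end{lemma}

\begin{proof}
Define $\bar u=\omega(V_f-V^*)+4\lambda(V^*)^2$ on $\cS$. We claim that $\bar u(s')\le u^*(s',\pi(s'))$ for a suitable $\pi$. If $\omega=1$, take $\pi=\pi_f$. The claim holds because $Q^*(s',\pi_f(s'))\le V^*(s')$ and $x\mapsto x-4\lambda x^2$ is nondecreasing on $[0,H]$. If $\omega=-1$, take $\pi=\pi^*$ and use $f(s',\pi^*(s'))\le V_f(s')$. Lemma~\ref{lem:norm}(i) now gives $P\bar u\le\rho(u^*)$.

By \eqref{eq:residual},
\[
\EE[\omega Z_f\mid s,a]=u^*-\gamma P\bar u+4\lambda\big(\gamma P[(V^*)^2]-(Q^*)^2\big).
\]
Finally, $r^2+2\gamma rV^*(s')\le1+2\gamma H\le2H$, so
\[
\sigma^2=\EE\big[(r+\gamma V^*(s'))^2\mid s,a\big]-(Q^*)^2\le2H+\gamma P[(V^*)^2]-(Q^*)^2.
\]
Combining the last two displays proves the lemma.
\end{proof}

The next theorem is our counterpart of the two-ball testing bound of \citet{prasadan2024}. For $\delta\le1$, the exponent is that of a Gaussian mean problem with variance $CH^3$. The proof is in Appendix~\ref{app:upper}.

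\begin{theorem}[Testing Bound]\label{thm:test}
Assume \eqref{eq:coverage}. Let $\delta\in(0,H]$ satisfy $\delta\ge1280\,CH^2\epsilon$, and let $f,f'$ be fixed. The following hold at scale $\delta$, for every adversary.
\begin{enumerate}[(i)]
\item If $\|f-Q^*\|\le\eta(\delta)$, then $\PP(f'\text{ defeats }f)\le2e^{-t(\delta)/2}$.
\item If $\|f'-Q^*\|\le\eta(\delta)$ and $\|f-Q^*\|\ge\delta/2$, then $\PP(f'\text{ does not defeat }f)\le e^{-t(\delta)/2}$.
\end{enumerate}
\end{theorem}

Now fix $f^\circ\in\cF$ with $\|f^\circ-Q^*\|\le\zeta$. This is weaker than the uniform approximation required in \eqref{eq:risk}. The survivors are random, but as long as the algorithm is on track, their roundings lie in the deterministic set
\[
\cN_j=\Pi_j\big(\cF\cap B(Q^*,\delta_{j-1})\big).
\]

\begin{lemma}[Tournament Lemma]\label{lem:tournament}
Let $j\ge1$ satisfy $\delta_j\ge2^{11}H\zeta\vee1280\,CH^2\epsilon$ and $t(\delta_j)\ge4\log2$. There is an event $E_j$ with $\PP(E_j^c)\le3|\cN_j|e^{-t(\delta_j)/2}$ on which
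\[
f^\circ\in\cG_{j-1}\subseteq B(Q^*,\delta_{j-1})\quad\Longrightarrow\quad f^\circ\in\cG_j\subseteq B(Q^*,\delta_j).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rounding} and the condition on $\zeta$, we have $\|\Pi_j(f^\circ)-Q^*\|\le\eta(\delta_j)$. Let $E_j$ be the event that no element of $\cN_j$ defeats $\Pi_j(f^\circ)$, and that $\Pi_j(f^\circ)$ defeats every element of $\cN_j$ at distance at least $\delta_j/2$ from $Q^*$. The probability bound follows from Theorem~\ref{thm:test} and a union bound.

Assume that $E_j$ and the left side of the implication hold. Then $\Pi_j(\cG_{j-1})\subseteq\cN_j$, so $f^\circ$ survives. If $f\in\cG_{j-1}$ and $\|f-Q^*\|>\delta_j$, then $\|\Pi_j(f)-Q^*\|\ge\delta_j/2$. Hence $f^\circ$ eliminates $f$.
\end{proof}

The sets $\cG_j$ are nested, so rounds at scales that are too fine for the lemma do no harm. This is why the algorithm need not know $\epsilon$ or $\zeta$.

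\begin{theorem}[Error Bound]\label{thm:error}
Let $D:(0,H]\to[\log2,\infty)$ be nonincreasing, and let $\bar\delta\in(0,H]$ satisfy
\[
t(\bar\delta)\ge4D(\bar\delta),\qquad\bar\delta\ge2^{11}H\zeta\vee1280\,CH^2\epsilon.
\]
Suppose that $\log|\cN_j|\le D(\delta_j)$ for every $j\ge1$ with $\delta_j\ge\bar\delta$. Then
\[
\PP\big(\|\hat f-Q^*\|>2\delta\big)\le6e^{-t(\delta)/4}\quad\text{for all }\delta\in[\bar\delta,H],
\qquad\EE\|\hat f-Q^*\|\le34\bar\delta.
\]
Consequently $\EE[J^*-J(\hat\pi)]\le68H\bar\delta$.
\end{theorem}

This is also proved in Appendix~\ref{app:upper}. Our main result follows.

\begin{theorem}[Minimax Rate]\label{thm:main}
Let $\gamma\ge1/2$, $C\ge12$, $M\ge2$, $N\ge1$, $\epsilon\in[0,1]$ and $\zeta\ge0$. Then
\[
\mathfrak R\asymp\max\bigg(\sqrt{\frac{CH^5\log M}N},\;CH^3\epsilon,\;H^2\zeta\bigg)\wedge H.
\]
Algorithm~\ref{alg}, with identity rounding maps, attains the upper bound for all $\gamma\in[0,1)$ and $C\ge2$.
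\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, take $D\equiv\log M$ and
\[
\bar\delta=\max\Big(2^9\sqrt{CH^3\log M/N},\;1280\,CH^2\epsilon,\;2^{11}H\zeta\Big).
\]
If $\bar\delta\le1$, then $t(\bar\delta)\ge4\log M$ and Theorem~\ref{thm:error} applies. If $\bar\delta>1$, use $J^*-J(\hat\pi)\le H$.
\end{proof}

\begin{remark}
Let $\epsilon=\zeta=0$, $\alpha\in(0,H]$ and $\varrho\in(0,1/2)$. Apply the tail bound of Theorem~\ref{thm:error} with $\bar\delta=\delta=\alpha/(4H)$. It shows that $O(CH^5\log(M/\varrho)/\alpha^2)$ samples give $J^*-J(\hat\pi)\le\alpha$ with probability at least $1-\varrho$. With completeness, $H^4$ suffices in place of $H^5$ \citep{xie2020}. Theorem~\ref{thm:lower} therefore separates the two settings.
\end{remark}

\begin{remark}
Lemma~\ref{lem:norm}(iv) gives $J^*-J(\pi_f)\le2H(\|f-Q^*\|\wedge1)$ for every $f$. Hence the minimax rate for estimating $Q^*$ under the loss $\|\hat f-Q^*\|\wedge1$ is the rate of Theorem~\ref{thm:main} divided by $H$.
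\end{remark}

\section{Extension to Infinite Classes}\label{sec:infinite}

Theorem~\ref{thm:error} does not require $\cF$ to be finite. If $\mu$ is unknown, we can round to nets in the supremum norm and let $D$ be the corresponding global entropy. If $\mu$ is known, we can round in the coverage norm, and only local entropy matters. Let $\Pi_j$ send $f$ to a nearest point of a maximal subset of $\cF$ whose pairwise distances exceed $\eta(\delta_j)/2$. Put $c=6144H$ and
\begin{equation}\label{eq:lecam}
D(\delta)=\log2\vee\sup_{r\ge\delta}\log\Mloc(r,c),\qquad
\delta^*=\inf\Big\{\delta>0:\frac{N\delta^2}{CH^3}\ge2^{18}D(\delta)\Big\}.
\end{equation}
When $\cF$ is star-shaped, the supremum is attained at $r=\delta$. This follows from the contraction argument of \citet{prasadan2024}, which is valid for any seminorm.

\begin{theorem}[Local Entropy Bound]\label{thm:infinite}
Assume \eqref{eq:coverage}, and suppose that $\|f^\circ-Q^*\|\le\zeta$ for some $f^\circ\in\cF$. With these rounding maps, Algorithm~\ref{alg} satisfies
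\[
\EE[J^*-J(\hat\pi)]\lesssim\max\big(H\delta^*,\;CH^3\epsilon,\;H^2\zeta\big)\wedge H.
\]
\end{theorem}

\begin{proof}
Maximality of the packings gives \eqref{eq:rounding}. Let $\bar\delta=\max(2\delta^*,1280\,CH^2\epsilon,2^{11}H\zeta)$. We may assume that $\bar\delta\le1$, and then $t(\bar\delta)\ge4D(\bar\delta)$. Suppose that $\delta_j\ge\bar\delta$. The points of $\cN_j$ lie within $2\delta_j+\eta(\delta_j)/2+\zeta\le3\delta_j$ of $f^\circ$. Their pairwise distances exceed $\eta(\delta_j)/2=3\delta_j/c$. Hence $\log|\cN_j|\le\log\Mloc(3\delta_j,c)\le D(\delta_j)$, and Theorem~\ref{thm:error} applies.
\end{proof}

\subsection{Example: Sparse Linear Value Functions}

Let $\phi:\cS\times\cA\to\RR^d$ be any feature map. Let $\cF$ consist of the functions $\langle w,\phi\rangle$ that take values in $[0,H]$ and for which $w$ has at most $k$ nonzero coordinates, where $1\le k\le d$. This class lies in a union of $\binom dk$ subspaces of dimension at most $k$. In each subspace, a volume comparison shows that a set of diameter $2r$ contains at most $(1+4c)^k$ points at mutual distance greater than $r/c$. Thus $D\lesssim k\log(edH/k)$. If $Q^*\in\cF$ and $\mu$ is known, Theorem~\ref{thm:infinite} gives
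\[
\EE[J^*-J(\hat\pi)]\lesssim\sqrt{\frac{CH^5\,k\log(edH/k)}N}+CH^3\epsilon.
\]
There is no factor of $\log N$. We assume nothing about the linearity of rewards or transitions, or about the eigenvalues of the feature covariance.

\section{Discussion and Future Work}\label{sec:discussion}

We have found the minimax rate of offline reinforcement learning under realizability and pushforward concentrability, including the effects of corruption and misspecification. The dependence on $N$, $C$ and $M$ is the same as in the known bounds under completeness. The price of realizability alone is paid in the horizon.

Several questions remain. Our lower bound is for the worst class of a given size, and we have no lower bound that matches Theorem~\ref{thm:infinite} class by class. We also do not know whether the factor $H$ in the packing ratio $c$ can be removed. The algorithm needs an upper bound on $C$, and its local entropy version needs $\mu$. Finally, its running time is quadratic in the number of candidates, and it would be useful to find efficient versions for structured classes.

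\appendix

\section{Proofs for Section \ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma \ref{lem:hard}]
Draw $(\theta,j,b)$ uniformly at random. It suffices to bound the average loss from below. In case (a) the adversary does nothing. In case (b) we use the adversary of Part IV, which depends on $(\theta,j)$ but not on $b$. Let $\QQ_\theta$ be the law of the observed sample given $\theta$.

\medskip\noindent\textsc{Part I: Reduction to testing.}
For a policy $\pi$ with value function $V^\pi$, let
\[
e(\pi)=\frac1K\sum_{k=1}^K\pi\big(-\theta\mid(k,b_k)\big),\qquad
\bar e_\theta(\pi)=\frac1{2K}\sum_{x\in X}\pi(-\theta\mid x).
\]
Let $L$ be the average of $V^*-V^\pi$ over the looping states. At a looping state $x$, the action $-\theta$ loses $\Delta$ by Lemma~\ref{lem:family}. Under either action, the process then moves to a uniform looping state with probability $1-2q$ and is absorbed otherwise. No loss is incurred after absorption. Hence
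\[
V^*(x)-V^\pi(x)=\Delta\,\pi(-\theta\mid x)+\beta L.
\]
Averaging gives $L=h\Delta\,e(\pi)$. The looping states carry half of $d_0$, and $V^*\ge V^\pi$ everywhere. Therefore
\[
J^*-J(\pi)\ge L/2\ge H\Delta\,e(\pi)/3.
\]

The likelihood of the clean sample involves $b_k$ only for indices $k$ that occur in the sample, and there are at most $2N$ of these. Condition on $\theta$, $j$, the clean sample, and the randomness of the adversary and the learner. This fixes $\hat\pi$ and leaves the other bits uniform. Thus $\EE e(\hat\pi)\ge\EE\bar e_\theta(\hat\pi)-2N/K$. Since $\bar e_{+1}+\bar e_{-1}=1$, the two-point testing inequality yields
\begin{equation}\label{eq:reduction}
\EE[J^*-J(\hat\pi)]\ge\frac{H\Delta}3\bigg(\frac{1-\TV(\QQ_{+1},\QQ_{-1})}2-\frac{2N}K\bigg).
\end{equation}

\medskip\noindent\textsc{Part II: Averaging out the hidden bits.}
Generate the clean sample by first drawing independent uniform indices $k_i,k_i'\in[K]$ for $i\le N$. Use $k_i$ if $s_i\in X$, and use $k_i'$ if $s_i'\in X$. The $2N$ indices are distinct except with probability at most $2N^2/K$. When they are distinct, the bits $b_{k_i},b_{k_i'}$ are independent and uniform.

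So, given $(\theta,j)$, the clean sample is within $2N^2/K$ in total variation of $\bar P_{\theta,j}^{\otimes N}$. Here $\bar P_{\theta,j}$ is the law of one tuple when a fresh fair bit is used at every look-up of $b$.

Under $\bar P_{\theta,j}$, a state of $X$ behaves as a looping or an exiting state with probability $1/2$ each. The two tilts average to $-\Delta$ for either action. From $(x,a)$ with $x\in X$, the next state is therefore
\begin{itemize}
\item $\top$ with probability $q-\Delta/(\gamma H)$, and $\bot$ with probability $q+\Delta/(\gamma H)$;
\item uniform on $X$ with probability $(1-2q)/2$, and uniform on $Y_a$ with probability $(1-2q)/2$.
\end{itemize}
This law does not depend on $(\theta,j)$. Let $\bar P_0$ be obtained from $\bar P_{\theta,j}$ by setting the tilts on $Y_\theta$ to zero. Then $\bar P_0$ does not depend on $(\theta,j)$ either.

We will show that if the clean sample is drawn from $\bar P_{\theta,j}^{\otimes N}$ with $j$ uniform, then the observed sample is within $1/8$ of $\bar P_0^{\otimes N}$ in total variation. The adversary acts as a Markov kernel given $(\theta,j)$, so this implies
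\[
\TV(\QQ_{+1},\QQ_{-1})\le2\big(1/8+2N^2/K\big)=0.29.
\]
The bracket in \eqref{eq:reduction} is then at least $0.355-0.02>1/3$, which proves the lemma.

\medskip\noindent\textsc{Part III: Case (a).}
Fix $\theta$. The likelihood ratio of $\bar P_{\theta,j}$ with respect to $\bar P_0$ is $1+W_j$. Here $W_j=0$ unless $s=y\in Y_\theta$, in which case
\[
W_j=\frac{4\tau}\gamma\,ay_j\big(\one\{s'=\top\}-\one\{s'=\bot\}\big).
\]
Under $\bar P_0$, the variables $W_j$ are centered and pairwise orthogonal, because the coordinates of $y$ are independent signs. By \eqref{eq:tau} and $\gamma\ge1/2$,
\[
\EE W_j^2=\frac2C\cdot2q\cdot\frac{16\tau^2}{\gamma^2}\le\frac{64\tau^2}{CH}\le\frac{2^{12}\Delta^2}{CH^3}\le\frac{\log(1+m)}{16N}.
\]
Hence
\[
\chi^2\bigg(\frac1m\sum_{j=1}^m\bar P_{\theta,j}^{\otimes N}\,\bigg\|\,\bar P_0^{\otimes N}\bigg)
=\frac{(1+\EE W_1^2)^N-1}m\le\frac{(1+m)^{1/16}-1}m\le\frac1{16}.
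\]
The inequality $\TV\le\frac12\sqrt{\chi^2}$ gives the bound $1/8$.

\medskip\noindent\textsc{Part IV: Case (b).}
Put $z=\tau/(\gamma H)$. For a tuple with $s=y\in Y_\theta$, the tilt favours one of $\top$ and $\bot$, which has probability $q+z$. Whenever $s'$ is the favoured state, the adversary independently marks the tuple with probability $z/(q+z)$. Switching $s'$ to the other absorbing state in every marked tuple turns $\bar P_{\theta,j}^{\otimes N}$ into $\bar P_0^{\otimes N}$.

The adversary makes these switches if at most $\epsilon N$ tuples are marked, and does nothing otherwise. The expected number of marks is
\[
\frac{2Nz}C\le\frac{32N\Delta}{CH^2}\le\frac{\epsilon N}8.
\]
By Markov's inequality, the budget is exceeded with probability at most $1/8$. This gives the bound $1/8$.
\end{proof}

\section{Proofs for Section \ref{sec:upper}}\label{app:upper}

\begin{proof}[\textit{Proof of Theorem \ref{thm:test}}]
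Write $\eta,\lambda,t$ for the quantities in \eqref{eq:params}, and put $g=f-Q^*$. Note that $\lambda H\le2^{-10}$ and $\eta\le2^{-10}$.

\medskip\noindent\textsc{Part I: The effect of corruption.}
For any tuple, $|\ell_i^\omega|\le2\lambda H+2\lambda\eta$. For fixed $(\omega,v,p)$, whether $i$ belongs to $I_{u_\omega}(v,p)$ depends only on the $i$th tuple and $\xi_i$. So replacing one tuple changes each sum in Definition~\ref{def:test} by at most $5\lambda H$. Let $S_0$ be the statistic computed on the clean sample. Since $\delta\ge1280\,CH^2\epsilon$,
\begin{equation}\label{eq:corruption}
|S(f,f')-S_0|\le5\lambda H\epsilon N\le t/4.
\end{equation}
From here on, all tuples are clean.

\medskip\noindent\textsc{Part II: Proof of (i).}
Assume that $\|g\|\le\eta$, and write $g_i=g(s_i,a_i)$. By \eqref{eq:residual} and Lemma~\ref{lem:norm}(i),
\[
\big|\EE[Z_{f,i}\mid s_i,a_i]\big|\le|g_i|+\eta.
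\]
Fix $\omega$ and condition on $(s_i,a_i,\xi_i)_{i\le N}$. This fixes the order in which the sets $I_{u_\omega}(v,p)$ grow, and the pairs $(r_i,s_i')$ remain independent. Relabel the tuples in that order. Then
\[
\Lambda_k=\prod_{i\le k}(1+\omega\lambda Z_{f,i})\,e^{-\lambda(|g_i|+\eta)},\qquad0\le k\le N,
\]
is a nonnegative supermartingale with $\Lambda_0=1$. Moreover,
\[
\sum_{i\le k}\ell_i^\omega=\log\Lambda_k+\lambda\sum_{i\le k}(|g_i|-\eta)\le\log\Lambda_k+U,
\qquad U:=\lambda\sum_{i=1}^N(|g_i|-\eta)_+.
\]
Ville's inequality states that $\PP(\max_k\Lambda_k\ge x)\le1/x$ for $x>0$. The conditional probability that some partial sum reaches $3t/4$ is thus at most $e^{U-3t/4}$.

Using $e^x\le1+2x$ on $[0,1]$ and Lemma~\ref{lem:norm}(iii), we get
\[
\EE e^U\le(1+2\lambda\eta/C)^N\le e^{2N\lambda\eta/C}=e^{t/8}.
\]
Summing over the two signs and applying \eqref{eq:corruption} gives
\[
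\PP(S(f,f')\ge t)\le\PP(S_0\ge3t/4)\le2e^{-5t/8}\le 2e^{-t/2}.
\]

\medskip\noindent\textsc{Part III: Proof of (ii).}
Assume that $\|f'-Q^*\|\le\eta$ and $\|g\|\ge\delta/2$. By Lemma~\ref{lem:norm}(ii), choose $\omega$ with $\rho(\omega g)\ge\|g\|/3$. Let $u=u_\omega$, and let $u^*$ be as in Lemma~\ref{lem:drift}. Since $u^*\ge\omega g$, we have $\rho(u^*)\ge\|g\|/3$. Also $|u-u^*|\le(1+8\lambda H)|f'-Q^*|$, so $\|u-u^*\|\le2\eta$.

Let $\nu$ be the top slice of $u$, with parameters $(v,p)$ as in \eqref{eq:slice}. Then
\[
\EE_\nu u^*\ge\rho(u)-2\eta\ge\rho(u^*)-4\eta.
\]
Integrating Lemma~\ref{lem:drift} against $\nu$ gives
\begin{equation}\label{eq:mean}
\EE_\nu[\omega Z_f]\ge\frac{\|g\|}{3H}-4\eta-8\lambda H+4\lambda\,\EE_\nu\sigma^2.
\end{equation}
For the second moment, write $Z_f=Z_{Q^*}+g(s,a)-\gamma(V_f-V^*)(s')$. Both $|g|$ and $|V_f-V^*|$ are at most $H$. Hence, by Lemma~\ref{lem:norm}(i),
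\begin{equation}\label{eq:second}
\EE_\nu Z_f^2\le2\EE_\nu\sigma^2+4H\,\EE_\nu|g|+4H\,\EE_\nu P|V_f-V^*|\le2\EE_\nu\sigma^2+8H\|g\|.
\end{equation}
The variance terms cancel when we combine \eqref{eq:mean} and \eqref{eq:second}:
\[
\EE_\nu[\omega Z_f]-2\lambda\,\EE_\nu Z_f^2\ge\frac{\|g\|}{3H}-4\eta-8\lambda H-16\lambda H\|g\|.
\]
By \eqref{eq:params} and $\delta\le2\|g\|$, the three subtracted terms are at most $2^{-7}$, $2^{-6}$ and $2^{-6}$ times $\|g\|/H$, respectively. The right side is therefore at least $\|g\|/(4H)\ge\delta/(8H)$.

For $x\ge-1/2$ we have $(1+x)^{-1}\le1-x+2x^2$. Writing $\ell^\omega$ for the increment of a single tuple, we obtain
\[
\EE_\nu e^{-\ell^\omega}\le\exp\Big(2\lambda\eta-\frac{\lambda\delta}{8H}\Big)\le\exp\Big(-\frac{\lambda\delta}{16H}\Big)\le1-\frac{\lambda\delta}{32H}.
\]
Each index belongs to $I=I_u(v,p)$ independently with probability $1/C$. Given $i\in I$, the pair $(s_i,a_i)$ has law $\nu$. Thus
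\[
\EE\exp\Big(-\sum_{i\in I}\ell_i^\omega\Big)\le\Big(1-\frac{\lambda\delta}{32CH}\Big)^N\le e^{-2t}.
\]
Since $S_0\ge\sum_{i\in I}\ell_i^\omega$, Markov's inequality and \eqref{eq:corruption} give
\[
\PP(S(f,f')<t)\le\PP(S_0<5t/4)\le e^{-3t/4}\le e^{-t/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Let $j^*\ge0$ be the largest integer with $\delta_{j^*}\ge\bar\delta$, so that $\delta_{j^*}<2\bar\delta$. The function $t$ is increasing and $D$ is nonincreasing. Hence, for $1\le j\le j^*$,
\[
t(\delta_j)\ge4D(\delta_j)\ge4\log2.
\]
Lemma~\ref{lem:tournament} applies to each such $j$ and gives $\PP(E_j^c)\le3e^{-t(\delta_j)/4}$.

We always have $f^\circ\in\cG_0\subseteq B(Q^*,\delta_0)$, because $\delta_0=H$. Fix $1\le k\le j^*$. On $E_1\cap\dots\cap E_k$, induction shows that the algorithm completes round $k$ with $f^\circ\in\cG_k\subseteq B(Q^*,\delta_k)$. All later sets are subsets of $\cG_k$, so $\hat f\in\cG_k$.

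Put $x=e^{-t(\delta_k)/4}\le1/2$. Since $t(\delta_{j-1})\ge2t(\delta_j)$,
\begin{equation}\label{eq:tail}
\PP\big(\|\hat f-Q^*\|>\delta_k\big)\le3\sum_{i\ge0}x^{2^i}\le6e^{-t(\delta_k)/4}.
\end{equation}
This also holds for $k=0$, where the left side vanishes. Given $\delta\in[\bar\delta,H]$, choose $k$ with $\delta\le\delta_k<2\delta$. Then \eqref{eq:tail} gives the stated tail bound.

For the expectation, apply \eqref{eq:tail} with $k=j^*-i\ge1$. Here $t(\delta_k)\ge2^i\cdot4\log2$ and $\delta_{k-1}=2^{i+1}\delta_{j^*}$. Therefore
\[
\EE\|\hat f-Q^*\|\le\delta_{j^*}+\sum_{k=1}^{j^*}\delta_{k-1}\PP\big(\|\hat f-Q^*\|>\delta_k\big)
\le\delta_{j^*}\Big(1+12\sum_{i\ge0}2^{i}2^{-2^i}\Big).
\]
The series is less than $1.3$, so the right side is at most $17\delta_{j^*}\le34\bar\delta$. The bound on $\EE[J^*-J(\hat\pi)]$ follows from Lemma~\ref{lem:norm}(iv).
\end{proof}

\end{document}
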